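# A one-page proof of Miles's criterion for expansive algebraic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miles characterized the expansive actions of a countable abelian group by automorphisms of a compact abelian group. We give a short, self-contained proof that uses no Banach spaces, Gelfand theory or Wiener's lemma. For the hard direction, we count the terms in a power of one group ring element. This gives an identity with integer coefficients, and expansiveness follows from that identity by the triangle inequality.

## 1. The theorem and its earlier proofs

Let $\alpha$ be an action of a group $G$ by continuous automorphisms of a compact abelian group $X$. It is *expansive* if $\bigcap_{g\in G}\alpha_g(U)=\{0\}$ for some neighbourhood $U$ of $0$. The dual group $M=\widehat X$ is a module over $R=\mathbb Z[G]$.

**Theorem 1** (Miles [6, Theorem 3.3]). *Let $G$ be a countable abelian group. Then $\alpha$ is expansive if and only if $M$ is a finitely generated $R$-module and, as $\mathfrak a$ runs through the annihilators of a set of generators of $M$, there is no ring homomorphism $R/\mathfrak a\to\mathbb C$ that maps the image of $G$ into the unit circle.*

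**Earlier proofs.** The case $G=\mathbb Z^d$ is due to Schmidt (see [9, Theorem 6.5]). I know of two routes to the general theorem.

1. Miles [6] extends Schmidt's method. He passes to the group $\bigoplus_{\mathbb N}\mathbb Z$ and to cyclic modules, and lifts small orbits to $\ell^\infty$. Since $R$ need not be Noetherian, he works with a chain of invariant subspaces and their operator algebras. A maximal ideal and the Gelfand transform then give the homomorphism to $\mathbb C$.

2. Chung and Li [1, Theorem 3.1] characterize expansiveness for every countable group. For abelian $G$, their criterion is that $M$ is finitely generated and is annihilated by an element of $R$ that is invertible in $\ell^1(G)$ [1, Corollary 3.2]. Theorem 1 follows from this, a compactness argument, and Wiener's $1/f$ lemma. This is the shortest derivation I know from the literature. Its input from [1] uses lifting to $\ell^\infty$, the Hahn–Banach theorem, invertibility in matrix algebras over $\ell^1(G)$, and a reduction to finitely presented modules.

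Both routes quote from earlier work the fact that expansiveness forces finite generation.

**What is new.** The contribution is the proof in Section 3, which needs none of the functional analysis or reductions above. Beyond linear algebra, it uses only Pontryagin duality and the orthogonality of characters. It also proves finite generation, and it does not need $G$ to be countable or $X$ to be metrizable.

Wiener's lemma has elementary proofs, such as Newman's on the circle [7]. Inserting one into the second route would still require constructing an inverse in $\ell^1(G)$ and applying it to orbits lifted to $\ell^\infty(G)$. Here we construct no inverse and lift no orbit. The one-line estimate (3) replaces those steps.

**Credit for the ingredients.** Condition (c) below says that the annihilator of $M$ contains a *lopsided* element, meaning that one coefficient outweighs all the others together. Purbhoo [8] used such elements to certify that a point lies outside an amoeba. Their connection with expansive principal actions, through invertibility in $\ell^1$, is due to Li [4, Theorem 2.1]. Bounding the $\ell^1$-norm of a power by means of the size of its support goes back at least to Hulanicki [5]. The determinant trick and the construction of a small orbit from the real part of a character are standard; both appear in [2, Section 4].

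## 2. Notation and a restatement

Let $G$ be any abelian group, written multiplicatively. For $f=\sum_g f_g\,g\in R$, put
$$\|f\|=\sum_g|f_g|,\qquad f^*=\sum_g f_g\,g^{-1}.$$

**Characters.** Let $\widehat G$ be the compact group of homomorphisms from $G$ to the unit circle. Each $\chi\in\widehat G$ extends linearly to a ring homomorphism $R\to\mathbb C$. The function $\chi\mapsto\chi(f)$ is continuous, $|\chi(f)|\le\|f\|$, and $\chi(f^*)=\overline{\chi(f)}$. By orthogonality of characters, $f_g=\int\chi(f)\overline{\chi(g)}\,d\chi$, where $d\chi$ is the Haar probability measure. Hence
$$|f_g|\le\max_{\chi\in\widehat G}|\chi(f)|\qquad\text{for all }g\in G.\tag{1}$$

**Expansiveness.** By duality, $X=\operatorname{Hom}(M,\mathbb R/\mathbb Z)$ with the topology of pointwise convergence, and $(\alpha_gx)(a)=x(ga)$. Let $\rho(t)$ be the distance from $t\in\mathbb R/\mathbb Z$ to $0$. For a finite nonempty set $S\subset M$, put
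$$\delta_S(x)=\sup\{\rho(x(ga)) : g\in G,\ a\in S\}.$$
The sets $\{x:\rho(x(a))\le\varepsilon\text{ for all }a\in S\}$ form a neighbourhood base at $0$. So $\alpha$ is expansive if and only if, for some such $S$ and some $\varepsilon\in(0,\tfrac12]$,
$$\delta_S(x)\le\varepsilon\quad\Longrightarrow\quad x=0.\tag{2}$$

Let $I=\{f\in R: fM=0\}$ be the annihilator of $M$.

**Theorem 2.** *For any abelian group $G$, the following are equivalent.*

- **(a)** *The action $\alpha$ is expansive.*
- **(b)** *$M$ is finitely generated, and no $\chi\in\widehat G$ vanishes identically on $I$.*
- **(c)** *$M$ is finitely generated, and there are $p\in R$ and an integer $q>\|p\|$ such that $qa=pa$ for all $a\in M$.*

**Theorem 2 implies Theorem 1.** A ring homomorphism $R/\mathfrak a\to\mathbb C$ as in Theorem 1 is the same thing as a character $\chi$ that vanishes on $\mathfrak a$. If $M$ is finitely generated, then any generating set contains a finite generating set $a_1,\dots,a_k$, and
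$$\operatorname{Ann}(a_1)\cdots\operatorname{Ann}(a_k)\subset I\subset\operatorname{Ann}(a)\qquad\text{for all }a\in M.$$
Since $\chi$ is multiplicative, it vanishes on $I$ if and only if it vanishes on the annihilator of some generator. So (b) is exactly the condition in Theorem 1, for any choice of generating set.

## 3. Proof of Theorem 2

**(b) ⇒ (c).** The open sets $\{\chi:\chi(u)\ne0\}$, for $u\in I$, cover $\widehat G$. Choose a finite subcover, given by $u_1,\dots,u_m$, and put
$$f=\sum_j u_ju_j^*\in I,\qquad N=\|f\|,\qquad h=N-f.$$
For every $\chi$ we have $0<\sum_j|\chi(u_j)|^2=\chi(f)\le N$. By compactness, $r=\max_\chi|\chi(h)|$ is less than $N$.

Let $g_1,\dots,g_s$ be the group elements that occur in $h$. Every element that occurs in $h^n$ has the form $g_1^{e_1}\cdots g_s^{e_s}$ with $0\le e_i\le n$. Thus $h^n$ has at most $(n+1)^s$ nonzero coefficients. By (1), each has absolute value at most $r^n$. For large $n$, therefore,
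$$\|h^n\|\le(n+1)^s\,r^n<N^n.\tag{3}$$
Since $f\in I$, the element $h$ acts on $M$ as multiplication by $N$. So $p=h^n$ and $q=N^n$ satisfy (c).

**(c) ⇒ (a).** Let $S$ be a finite nonempty generating set of $M$, and suppose that $\delta_S(x)\le 1/(2q)$. Note that $\rho(qt)=q\rho(t)$ whenever $\rho(t)\le1/(2q)$. So for $g\in G$ and $a\in S$,
$$q\,\rho(x(ga))=\rho(x(qga))=\rho(x(pga))\le\sum_{\gamma\in G}|p_\gamma|\,\rho(x(\gamma ga))\le\|p\|\,\delta_S(x).$$
Taking the supremum gives $q\,\delta_S(x)\le\|p\|\,\delta_S(x)$, so $\delta_S(x)=0$. The elements $ga$ generate $M$ as an abelian group, so $x=0$. This proves (2).

**(a) ⇒ (b).** Take $S=\{a_1,\dots,a_k\}$ and $\varepsilon$ as in (2). Any $x$ that vanishes on the submodule $RS$ generated by $S$ has $\delta_S(x)=0$, and so is zero. Thus $M/RS$ has trivial dual, and $M=RS$.

Fix $\chi\in\widehat G$. Call $(f_1,\dots,f_k)\in R^k$ a *relation* if $\sum_i f_ia_i=0$. We claim that the images $(\chi(f_1),\dots,\chi(f_k))$ of the relations span $\mathbb C^k$.

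If they do not, some nonzero $v\in\mathbb C^k$ satisfies $\sum_i\chi(f_i)v_i=0$ for every relation. Scale $v$ so that a coordinate $v_j$ of largest modulus equals $\varepsilon$. Then
$$x\Big(\sum_i f_ia_i\Big)=\operatorname{Re}\sum_i\chi(f_i)v_i\pmod 1\qquad(f_1,\dots,f_k\in R)$$
is a well-defined element of $X$. It has $\delta_S(x)\le\varepsilon$ and $x(a_j)=\varepsilon\ne0$. This contradicts (2) and proves the claim.

Hence there is a $k\times k$ matrix $A$ over $R$ whose rows are relations and for which $\chi(\det A)=\det\chi(A)\neq0$. Multiplying $A(a_1,\dots,a_k)^{T}=0$ by the adjugate of $A$ shows that $\det A\in I$. So $\chi$ does not vanish on $I$. ∎

This completes the proof of Theorems 1 and 2.

## 4. A supplement: groups of subexponential growth

This section is not needed for Theorem 1. It shows that the same argument works without commutativity, provided that supports of powers grow slowly.

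Say that $G$ has *subexponential growth* if $|B^n|^{1/n}\to1$ for every finite nonempty $B\subset G$. Now $M$ is a left $R$-module and $(\alpha_gx)(a)=x(g^{-1}a)$. Criterion (2) is unchanged.

**Theorem 3.** *Let $G$ be a countable group of subexponential growth. Then $\alpha$ is expansive if and only if $M$ is finitely generated and every $R$-module homomorphism from $M$ to a unitary representation of $G$ is zero.*

For nilpotent $G$ and $M=R/Rf$, a criterion of this kind is due to Einsiedler and Rindler [3, Theorem 8.2]. It is proved in [4, Section 2] using the symmetry of the Banach algebra $\ell^1(G)$.

*Proof.* Suppose that (2) holds. As before, $S$ generates $M$. Suppose that $\theta$ is a nonzero homomorphism from $M$ to a unitary representation. Scale it so that the longest of the vectors $\theta(a)$, $a\in S$, is a unit vector $\xi$. Then $x(a)=\varepsilon\operatorname{Re}\langle\theta(a),\xi\rangle \bmod 1$ contradicts (2).

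Conversely, suppose that the stated condition holds. Let $\mathbf a=(a_1,\dots,a_k)^T$ be a column of generators of $M$. List the relations as row vectors $u_1,u_2,\ldots\in R^k$. Put $A_m=\sum_{j\le m}u_j^*u_j$, where $u_j^*$ is the column obtained by transposing $u_j$ and applying $*$ to each entry. Then $A_m\mathbf a=0$, and $A_m$ acts on $\ell^2(G)^k$ by left convolution as a positive operator.

We claim that $A_m\ge c$ for some $m$ and some $c>0$. Otherwise there are unit vectors $v_m\in\ell^2(G)^k$ with $\sum_{j\le m}\|u_jv_m\|_2^2<1/m$. By a diagonal argument, there is a subsequence along which
$$\langle w,w'\rangle:=\lim_m\langle wv_m,w'v_m\rangle$$
exists for all rows $w,w'\in\mathbb C[G]^k$. This form is positive semidefinite and invariant under left multiplication by $G$. Every relation has length $0$, and the squared lengths of the $k$ standard basis rows sum to $1$. Dividing by the null space and completing gives a unitary representation with a nonzero homomorphism from $M$. This contradiction proves the claim.

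Choose an integer $N$ at least the operator norm of $A_m$. Then $H=N-A_m$ has operator norm $r<N$, and $H\mathbf a=N\mathbf a$. Let $B\subset G$ be a finite nonempty set that contains the supports of the entries of $H$. Each entry of $H^n$ is supported in $B^n$. Its coefficients are matrix coefficients of the operator $H^n$, so they have absolute value at most $r^n$. For large $n$,
$$L:=\max_i\sum_j\|(H^n)_{ij}\|\le k\,|B^n|\,r^n<N^n=:q.$$
We have $q\,ga_i=\sum_j g(H^n)_{ij}a_j$ for all $g$ and $i$. Let $S=\{a_1,\dots,a_k\}$. As in (c) ⇒ (a), the bound $\delta_S(x)\le1/(2q)$ implies $q\,\delta_S(x)\le L\,\delta_S(x)$, and hence $x=0$. ∎
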